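\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\NP}{\textup{NP}}

\title{Ceteris paribus preferences:\\ Dominance in acyclic CP-nets is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CP-net describes a decision maker's preferences by listing the preferred value of each variable when all other variables are held fixed. The dominance problem asks whether these statements imply that one outcome is better than another. For the standard class of acyclic binary CP-nets with complete tables, Boutilier, Brafman, Domshlak, Hoos and Poole (2004) showed that the problem is NP-hard and left its exact complexity open. We prove that it is PSPACE-complete, even if every variable has at most three parents and the graph has bounded degree and bounded treewidth. We also construct nets with $n$ variables in which the shortest improving sequence between two outcomes has length $2^{\Omega(n)}$. The proof turns the ceteris paribus test that defines the arrows of the graph into a constraint that every step of an improving sequence must satisfy.
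\end{abstract}

\section{Introduction}

A customer (Dana) is ordering a car, which is described by a long list of yes-or-no options. For each option she tells the dealer which value she prefers when all other options are held fixed. Each answer depends on at most three options that come earlier in the list. For instance, she wants the roof rack if and only if the car has the estate body. The dealer, who has two cars in stock, notices the following:
\begin{enumerate}[label=(\roman*)]
\item he can find Dana's ideal car by going down the list once,
\item yet he knows no efficient way to tell whether her answers imply that she prefers one of the two cars to the other.\label{item2}
\end{enumerate}

Dana's answers form an acyclic \emph{conditional preference network}, or CP-net \citep{boutilier2004}, and the question in \ref{item2} is the \emph{dominance problem}. One car dominates another exactly when it can be obtained from the other by a sequence of single changes, each of which Dana regards as an improvement. The problem is NP-hard and lies in PSPACE. \citet{boutilier2004} left open where it falls between these bounds. \citet{lukasiewicz2019} still list the question as open, and we know of no later resolution.

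In this paper we show that the problem is PSPACE-complete (Theorem~\ref{th:main}). We also show that a shortest sequence of improvements can be exponentially long (Theorem~\ref{th:length}). Both results hold for answers as simple as Dana's: binary options, no circular dependence, no missing answers, and at most three relevant options per answer. We first describe the argument informally.

\paragraph{Arrows from ceteris paribus comparisons} Dependence in a CP-net resembles the definition of causality in \citet{schenone2018}. There, a variable $j$ is a cause of a variable $i$ if, with every other variable held fixed by an intervention, changing $j$ changes the decision maker's ranking of bets on $i$. The arrows of a CP-net are defined by a test of the same form, with the two values of $i$ in place of the bets. Say that a change of $j$ is \emph{pivotal} for $i$ when it passes this test. To draw an arrow, one only needs a single background at which $j$ is pivotal. The full set of such backgrounds carries much more information, and we use it to encode a computation.

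\paragraph{Constraints without feedback} Hard reachability problems usually involve variables that constrain one another, and an acyclic graph seems to exclude this. We therefore impose the constraints from downstream. To each clause of a Boolean formula we attach a new variable, its \emph{monitor}. A change in one of the clause's variables is pivotal for the monitor exactly when it leaves the truth value of the clause unchanged. The monitor cannot prevent a violation. However, it needs a fresh pivotal change before each of its own moves, so a violation costs it a move. If every monitor makes the largest possible number of moves, then the formula was never violated.

\paragraph{Counting with complete tables} It remains to supply an exact, exponentially large number of moves, and then to demand all of them. A \emph{clock} provides the supply. A \emph{lock} makes the demand: it has $6m$ variables and opens only after its input has been switched on $2^m$ times. We choose the sizes so that supply equals demand. The lock can then be opened if and only if the variables of the formula can travel from one satisfying assignment to another without violating a clause, which is a PSPACE-hard question.

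\paragraph{Dominance in CP-nets} For binary nets, \citet{boutilier2004} give polynomial algorithms on trees and on polytrees of bounded in-degree. They prove NP-completeness when there are few directed paths between any two variables. That upper bound rests on bounding the number of moves of a variable by the moves of its parents; see also \citet{brafman2003}. Our Lemma~\ref{lem:budget} is this bound together with its case of equality. \citet{boutilier2004} also exhibit exponentially long sequences, using variables with more than two values and partially specified preferences. \citet{goldsmith2008} prove that dominance is PSPACE-complete when cyclic dependence is allowed. Our results need none of these relaxations.

\paragraph{Acyclic graphs in planning and reconfiguration} The closest earlier result is that of \citet{jonsson2014}, who prove that propositional planning is PSPACE-complete when the causal graph is acyclic. The broad plan of pairing an exponential counter with a part that needs all of its steps comes from that literature. A planning instance, however, may bar a variable from moving in both directions in a given context, whereas a complete table always allows one direction. The monitors and the lock are designed to work under this restriction. The problem we reduce from is connectivity among the solutions of a formula, studied by \citet{gopalan2009}. We obtain bounded treewidth from a theorem of \citet{wrochna2018}.

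Section~\ref{sec:model} presents the model and Section~\ref{sec:dominance} defines dominance. Section~\ref{sec:constructions} builds the clocks, monitors and locks. Section~\ref{sec:results} states and discusses the two theorems. The proofs are collected in the appendix.

\section{Model}\label{sec:model}

\subsection{Notation}

\paragraph{General notation} There is a finite set $\N$ of binary variables. An \emph{outcome} is an element $x\in\{0,1\}^{\N}$, and $\zero$ is the outcome in which every variable is $0$. To \emph{flip} a variable $j$ at $x$ is to pass to the outcome $x^{(j)}$ that differs from $x$ only at $j$. When no confusion can arise, we use the name of a variable for its value. Addition modulo $2$ is written $\oplus$.

\paragraph{Graph-theoretic notation} In a directed graph on $\N$, the set of parents of $i$ is $Pa(i)$. A variable without parents is a \emph{source}. We number the variables of an acyclic graph so that parents come before their children. Degree and treewidth refer to the underlying undirected graph.

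\subsection{Conditional preference networks}

For each variable $i$ and each assignment to the other variables, the decision maker strictly prefers one of the two values of $i$. We denote that value by $f_i(x)$. The function $f_i$ does not depend on $x_i$, and we call it the \emph{rule} of $i$.

\begin{Definition}[Pivotal flips and parents]\label{def:pivotal}
The flip of $j$ at $x$ is \emph{pivotal for $i$} if $f_i(x^{(j)})\neq f_i(x)$. The variable $j$ is a \emph{parent} of $i$ if this happens at some outcome $x$.
\end{Definition}

\begin{Definition}[CP-net]
A \emph{CP-net}, or simply a \emph{net}, consists of the parent sets $Pa(i)$ and, for each $i$, a table that gives $f_i$ at every assignment to $Pa(i)$. The net is \emph{acyclic} if its graph of parents is acyclic.
\end{Definition}

All nets in this paper are thus binary and have complete tables. Tables are written out in full. A variable $i$ is \emph{settled} at $x$ if $x_i=f_i(x)$, and \emph{unsettled} otherwise. It has the \emph{parity rule} if $f_i(x)=\bigoplus_{j\in Pa(i)}x_j$.

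\section{Definition of dominance}\label{sec:dominance}

\begin{Definition}[Dominance]
A flip of $i$ at $x$ is \emph{improving} if $i$ is unsettled at $x$. An \emph{improving sequence} is a sequence of outcomes, each obtained from the previous one by an improving flip. An outcome $\beta$ \emph{dominates} a different outcome $\alpha$ if some improving sequence leads from $\alpha$ to $\beta$.
\end{Definition}

For acyclic nets, $\beta$ dominates $\alpha$ if and only if $\beta$ ranks above $\alpha$ in every ordering of the outcomes that agrees with the tables \citep{boutilier2004}. The problem \textsc{Acyclic Dominance} takes an acyclic net and two distinct outcomes $\alpha,\beta$, and asks whether $\beta$ dominates $\alpha$.

Improving flips are optional, and an unsettled variable may wait for as long as we like. The next example shows that the order of the flips determines how many of them occur.

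\begin{Example}\label{ex:double}
Let $c$ be a source that prefers $1$, let $c'$ prefer the value of $c$, and let $d$ prefer $c\oplus c'$. Listing values in the order $(c,c',d)$, both
\[
000\to100\to110\qquad\text{and}\qquad 000\to100\to101\to111\to110
\]
are improving sequences. In the first, $d$ never moves. In the second, one flip of $c$ produces two flips of $d$.
\end{Example}

\section{Constructions}\label{sec:constructions}

We define three devices and then assemble them into a single net.

\paragraph{Budgets} The first two devices are governed by a count of directed paths.

\begin{Definition}[Primed nets and budgets]
An acyclic net is \emph{primed} if, at $\zero$, every source is unsettled and every other variable is settled. The \emph{budget} of a variable is $\kappa(i)=1$ if $i$ is a source, and $\kappa(i)=\sum_{j\in Pa(i)}\kappa(j)$ otherwise.
\end{Definition}

Starting from $\zero$, a variable of a primed net can flip at most $\kappa(i)$ times. It can spend its whole budget only if every flip of each of its parents is pivotal for it (Lemma~\ref{lem:budget}).

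\paragraph{Clocks} Repeating Example~\ref{ex:double} produces any desired budget.

\begin{Definition}[Clock]\label{def:clock}
Let $K\geq1$ have binary digits $1\delta_1\dots\delta_d$. The \emph{$K$-clock} has a source $c_0$ and, for $k=1,\dots,d$:
\begin{enumerate}[label=(\roman*)]
\item a variable $c_k'$ whose only parent is $c_{k-1}$;
\item a new source $s_k$, if $\delta_k=1$;
\item a variable $c_k$ whose parents are $c_{k-1}$, $c'_k$ and, if it exists, $s_k$.
\end{enumerate}
Sources prefer $1$, and all other variables have the parity rule. The \emph{output} is $c_d$.
\end{Definition}

The clock is primed and $\kappa(c_k)=2\kappa(c_{k-1})+\delta_k$. Its output therefore has budget $K$.

\paragraph{Monitors} A monitor has the parity rule except where its clause fails.

\begin{Definition}[Monitor]
Let $C$ be a clause on two or three distinct variables. Its \emph{monitor} $h$ has these variables as parents, and its rule is
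\begin{equation}\label{eq:monitor}
f_h(x)=\Big(\bigoplus_{j\in Pa(h)}x_j\Big)\oplus\mathbf 1[\,x\text{ violates }C\,].
\end{equation}
\end{Definition}

A flip of a parent always changes the first term of \eqref{eq:monitor}. Hence it is pivotal for $h$ if and only if it does not change the truth value of $C$. As a polynomial modulo $2$, the rule contains the product of all the variables of $C$, so each of them is a parent in the sense of Definition~\ref{def:pivotal}.

\begin{Example}
The monitor of $\neg y_1\vee\neg y_2$ has the rule $y_1\vee y_2$. Raising $y_1$ is pivotal when $y_2=0$. It is not pivotal when $y_2=1$, which is exactly when it violates the clause.
\end{Example}

\paragraph{Locks} A lock is a chain of blocks. Each block watches the previous one for two incompatible patterns.

\begin{Definition}[Lock]\label{def:lock}
Let $z$ be a variable and let $m\geq1$. The \emph{$m$-lock with input $z$} has blocks $j=1,\dots,m$, and block $j$ consists of the variables $u_j,v_j,w_j,p_j,q_j,r_j$. Define the conditions
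\[
A_0:\ z=0,\qquad B_0:\ z=1,\qquad A_j:\ p_j=q_j=r_j=0,\qquad B_j:\ r_j=1 .
\]
The rules are as follows.
\begin{center}
\begin{tabular}{c|l}
Variable & prefers $1$ if and only if\\ \hline
$u_j$ & $A_{j-1}$ holds\\
$v_j$ & $u_j=1$ and $B_{j-1}$ holds\\
$w_j$ & $u_j=1$ and $B_{j-1}$ holds\\
$p_j$ & $v_j=1$ and $u_j=w_j=0$\\
$q_j$ & $p_j=1$ and $w_j=1$\\
$r_j$ & $q_j=1$ and $u_j=v_j=0$
\end{tabular}
\end{center}
\end{Definition}

The lock is acyclic in the order displayed, and no variable has more than three parents. To pass from $A_j$ to $B_j$, block $j$ must raise $p_j$, $q_j$ and $r_j$ in that order. This requires it to raise $v_j$ and then $w_j$, lowering $u_j$ in between. Each of those two steps requires the previous block to pass from $A_{j-1}$ to $B_{j-1}$. The demand therefore doubles from one block to the previous one (Lemma~\ref{lem:locklower}).

\begin{Remark}
It would be simpler to chain devices whose single output flips once for every two flips of the input. Complete tables stand in the way. Given a variable $i$, let $j$ be its earliest parent, and fix the other parents of $i$ at values that make $j$ pivotal. Repeat with $j$ in place of $i$. This involves only variables earlier than $j$, so the choices do not conflict. We obtain a path from a source to $i$ on which, against the chosen background, every variable copies or negates its predecessor. Flips can be passed along that path without loss. This is why the blocks of the lock communicate through patterns of several variables.
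\end{Remark}

\paragraph{The assembled net} Let $\varphi=C_1\wedge\dots\wedge C_M$ be a formula on $y_1,\dots,y_\nu$ in which each clause has two or three distinct variables. Suppose that the all-zero assignment and an assignment $t\in\{0,1\}^\nu$ both satisfy $\varphi$. Put
\[
K_i=2^{2\nu+1}+t_i\quad(1\leq i\leq\nu),\qquad S=\sum_{k=1}^M\ \sum_{i:\ y_i\text{ occurs in }C_k}K_i .
\]
Let $m$ be the least positive integer with $2^{m+1}>S$, and put $K_0=2^{m+1}-S$.

\begin{Definition}[The net $G(\varphi,t)$]\label{def:net}
The net $G(\varphi,t)$ consists of:
\begin{enumerate}[label=(\roman*)]
\item for each $i=1,\dots,\nu$, a $K_i$-clock whose output is $y_i$;
\item a $K_0$-clock, the \emph{padding clock}, whose output is $z_0$;
\item for each $k=1,\dots,M$, the monitor $h_k$ of $C_k$;
\item for each $k=1,\dots,M$, an \emph{adder} $z_k$ with rule $z_{k-1}\oplus h_k$;
\item an $m$-lock with input $z=z_M$.
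\end{enumerate}
Parts (i)--(iv) form the \emph{upstream net}. The \emph{target outcome} $\beta$ gives each upstream variable $i$ the value $\kappa(i)\bmod2$, gives $r_m$ the value $1$, and gives all other lock variables the value $0$.
\end{Definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,box/.style={draw,rounded corners,inner sep=5pt}]
\node[box] (c) at (0,0) {clocks for $y_1,\dots,y_\nu$};
\node[box] (h) at (4.3,0) {monitors};
\node[box] (z) at (7.4,0) {adders};
\node[box] (l) at (10.2,0) {lock};
\node[box] (p) at (7.4,1.4) {padding clock};
\draw[->] (c)--(h);
\draw[->] (h)--(z);
\draw[->] (p)--(z);
\draw[->] (z)--node[above]{$z$}(l);
\end{tikzpicture}
\caption{The net $G(\varphi,t)$. Although every arrow points forward, the lock opens only if the clocks keep $\varphi$ satisfied throughout.}
\end{figure}

The upstream net is primed, because the all-zero assignment satisfies $\varphi$. By construction,
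\begin{equation}\label{eq:supply}
\kappa(z)=K_0+S=2^{m+1},\qquad \beta_z=0,\qquad \beta_{y_i}=t_i .
\end{equation}

\section{Results}\label{sec:results}

\begin{Theorem}\label{th:main}
\textsc{Acyclic Dominance} is \PSPACE-complete under polynomial-time many-one reductions. Furthermore, there is a constant $\gamma$ such that it remains \PSPACE-complete for nets in which every variable has at most three parents and the graph has degree and treewidth at most $\gamma$.
\end{Theorem}

\paragraph{What acyclicity buys} Acyclicity makes it easy to find the best outcome. Theorem~\ref{th:main} shows that, in the worst case, it does not help with comparing two given outcomes: the problem has the same complexity as for cyclic nets. Unless $\NP=\PSPACE$, dominance has no polynomial-size certificates that can be checked in polynomial time. Unless $\textup{P}=\PSPACE$, the polynomial algorithm for polytrees does not extend to all graphs of bounded degree and treewidth.

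\paragraph{The role of each device} By \eqref{eq:supply}, the upstream net can flip $z$ at most $2^{m+1}$ times. Reaching $\beta$ requires at least that many flips, because of the lock. So $z$ must spend its whole budget, and the adders pass this requirement back to every monitor. The monitors then force $(y_1,\dots,y_\nu)$ to move from $\zero$ to $t$ through satisfying assignments. Conversely, the clocks allow the $y_i$ to flip in any order, so any such route can be followed. The route must also use up the flips that it does not need. We arrange this by preparing the formula so that each variable can be flipped back and forth harmlessly somewhere (Lemma~\ref{lem:formula}).

\paragraph{Causal models and Boolean networks} The rules $f_i$ can also be read as the structural equations of a deterministic causal model. Hold every variable fixed by an intervention. Then repeatedly release one variable, let it respond to its causes, and hold it again. The steps that change the state are exactly the improving flips. They are also the asynchronous updates of the Boolean network $(f_i)_{i\in\N}$. An acyclic network converges to a unique fixed point \citep{robert1986}, but by Theorem~\ref{th:main} it is PSPACE-complete to decide which states it can visit on the way.

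Two outcomes are \emph{incomparable} if neither dominates the other. This relation is equally hard to decide.

\begin{Corollary}\label{cor:incomparable}
Deciding whether two outcomes of an acyclic net are incomparable is \PSPACE-complete, under the same restrictions as in Theorem~\ref{th:main}.
\end{Corollary}

\subsection{The length of improving sequences}

The natural way to place dominance in NP would be to bound the length of a shortest improving sequence by a polynomial. A single clock attached to a lock rules this out, with no complexity-theoretic assumption.

\begin{Theorem}\label{th:length}
For every $m\geq1$ there is an acyclic net with $n=8m+3$ variables, each with at most three parents, and an outcome $\beta$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\beta$ dominates $\zero$, and
\item every improving sequence from $\zero$ to $\beta$ has at least $2^{(n+5)/8}$ flips.
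\end{enumerate}
\end{Theorem}

A shortest improving sequence never repeats an outcome, so it has fewer than $2^n$ flips. The worst-case length is therefore $2^{\Theta(n)}$.

\section{Conclusions}

We have determined the complexity of dominance for acyclic binary CP-nets with complete tables. The problem is PSPACE-complete, and shortest improving sequences can be exponentially long. The hardness comes from the backgrounds at which one variable is pivotal for another. Once moves are scarce, these backgrounds let a variable constrain its own parents, and the net behaves as if it had feedback.

Our results leave one value of the in-degree undecided. With at most one parent per variable, dominance can be decided in polynomial time \citep{boutilier2004}, and with three it is PSPACE-complete. We do not know the complexity for two parents.

\appendix
\section{Omitted Proofs}

We establish the properties of budgets, clocks and locks, then prepare the formulas, and finally prove the theorems. We repeatedly use one observation. If a set of variables contains the parents of all its members, then whether a flip in that set is improving depends only on the values in that set.

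\subsection{Budgets and clocks}

\begin{lemma}\label{lem:budget}
Consider an improving sequence from $\zero$ in a primed net, and let $F(i)$ be the number of flips of $i$. Then $F(i)\leq\kappa(i)$ for every $i$. If $i$ is not a source and $F(i)=\kappa(i)$, then $F(j)=\kappa(j)$ for every $j\in Pa(i)$, and every flip of a parent of $i$ in the sequence is pivotal for $i$.
\end{lemma}

\begin{proof}
A source has a constant rule, so it flips at most once. Let $i$ not be a source. It is settled at the start and immediately after each of its flips, and it is unsettled immediately before each of its flips. Hence a flip that is pivotal for $i$ occurs before the first flip of $i$, and another occurs between any two consecutive flips of $i$. Let $P(i)$ be the number of flips in the sequence that are pivotal for $i$. By induction along the graph,
\[
F(i)\ \leq\ P(i)\ \leq\sum_{j\in Pa(i)}F(j)\ \leq\sum_{j\in Pa(i)}\kappa(j)\ =\ \kappa(i).
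\]
If $F(i)=\kappa(i)$, all three inequalities are equalities, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:propagate}
In an acyclic net, let $D$ be a set of variables that have the parity rule, and let $j$ be any variable. Suppose that all members of $D$ later than $j$ are settled, and that $j$ is then flipped. From the resulting outcome there is an improving sequence such that:
\begin{enumerate}[label=(\roman*)]
\item it flips only members of $D$ later than $j$, and it ends with all of them settled;
\item the number of flips of each such member $i$ equals the number of directed paths from $j$ to $i$ whose vertices after $j$ all lie in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. Let $j_1<\dots<j_d$ be the children of $j$ in $D$. After the flip of $j$, these are exactly the unsettled members of $D$ later than $j$. If $d=0$, the empty sequence works.

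Otherwise, all members of $D$ later than $j_d$ are settled. Flip $j_d$, which is an improving flip, and apply the inductive hypothesis to $j_d$. This changes neither the value nor the preferred value of any variable earlier than $j_d$. Now all members of $D$ later than $j_{d-1}$ are settled, and $j_1,\dots,j_{d-1}$ are still unsettled. Treat $j_{d-1},\dots,j_1$ in the same way, in that order. This proves (i). Claim (ii) follows by classifying the paths from $j$ according to their second vertex.
\end{proof}

\begin{lemma}\label{lem:clock}
The $K$-clock has an improving sequence from $\zero$ in which every variable $i$ flips exactly $\kappa(i)$ times. In particular, the output flips $K$ times.
\end{lemma}

\begin{proof}
Number the sources first, and let $D$ be the set of the other variables. All members of $D$ are settled at $\zero$. Flip the sources one at a time, applying Lemma~\ref{lem:propagate} after each flip. The number of flips of $i$ is the number of directed paths from a source to $i$, which is $\kappa(i)$.
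\end{proof}

\subsection{Locks}

Attach an $m$-lock to a variable $z$ of an acyclic net, and consider a sequence of outcomes indexed by times $0,1,2,\dots$. A flip occurs \emph{at time $\tau$} if it leads from the outcome at time $\tau$ to the next one. For $0\leq j\leq m$, we say that level $j$ has \emph{$k$ rounds} if there are times
\[
a_1<b_1<a_2<b_2<\dots<a_k<b_k
\]
such that $A_j$ holds at every $a_i$ and $B_j$ holds at every $b_i$.

\begin{lemma}\label{lem:locklower}
If an improving sequence starts with all lock variables equal to $0$ and ends with $r_m=1$, then it flips $z$ from $0$ to $1$ at least $2^m$ times.
\end{lemma}

\begin{proof}
Level $m$ has one round, and every round of level $0$ contains a flip of $z$ from $0$ to $1$. It therefore suffices to show that if level $j\geq1$ has $k$ rounds, then level $j-1$ has $2k$ rounds. We omit the subscript $j$ from the variables of block $j$.

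Fix a round $(a_i,b_i)$. At time $a_i$ we have $p=q=r=0$. Let $\tau_i^p,\tau_i^q,\tau_i^r$ be the times of the first flips of $p,q,r$ from $a_i$ onward. Since $r=1$ at time $b_i$, the time $\tau_i^r$ exists and is less than $b_i$. Raising $r$ requires $q=1$, and raising $q$ requires $p=1$. So all three times exist, and
\[
a_i\leq\tau_i^p<\tau_i^q<\tau_i^r<b_i .
\]
The rules of $p$, $q$ and $r$ show that
\[
v=1,\ u=w=0\ \text{ at }\tau_i^p,\qquad w=1\ \text{ at }\tau_i^q,\qquad u=v=0\ \text{ at }\tau_i^r .
\]
Put $\tau_0^r=0$. Then $u=v=0$ at $\tau_0^r$ as well.

At time $\tau_{i-1}^r$ we have $u=v=0$, and at time $\tau_i^p$ we have $v=1$. So $v$ is raised at some time in $[\tau_{i-1}^r,\tau_i^p)$. At that time $B_{j-1}$ holds and $u=1$. Hence $u$ was raised earlier in the same interval, at a time when $A_{j-1}$ held. The interval thus contains a round of level $j-1$.

At time $\tau_i^p$ we have $u=w=0$, and at time $\tau_i^q$ we have $w=1$. The same argument, with $w$ in place of $v$, gives a round of level $j-1$ in $[\tau_i^p,\tau_i^q)$. These $2k$ intervals are pairwise disjoint, so level $j-1$ has $2k$ rounds.
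\end{proof}

\begin{lemma}\label{lem:lockupper}
Suppose the net without the lock has an improving sequence from $\zero$ in which $z$ flips $2^{m+1}$ times. Then flips of lock variables can be inserted so as to give an improving sequence from $\zero$ of the whole net, at the end of which $r_m=1$ and all other lock variables are $0$.
\end{lemma}

\begin{proof}
We insert the flips one block at a time, so that level $j$ has $2^{m-j}$ rounds and block $j$ ends with all its variables equal to $0$. Level $0$ has $2^m$ rounds by assumption. Flips of block $j$ do not affect whether the flips already present are improving.

Suppose level $j-1$ has $2^{m-j+1}$ rounds, and group them into consecutive pairs. For a pair with times $a<b<a'<b'$, insert the following flips of block $j$, in the order shown. Here $\up$ is a flip to $1$ and $\dn$ is a flip to $0$.
\begin{center}
\begin{tabular}{c|c|l|l}
Time & Condition & Flips & Variables equal to $1$ afterwards\\ \hline
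$a$ & $A_{j-1}$ & $u\up$ & $u$\\
$b$ & $B_{j-1}$ & $v\up,\ u\dn,\ p\up,\ v\dn$ & $p$\\
$a'$ & $A_{j-1}$ & $u\up$ & $u,p$\\
$b'$ & $B_{j-1}$ & $w\up,\ u\dn,\ q\up,\ r\up$ & $w,p,q,r$\\
$b'$ & $B_{j-1}$ & $w\dn,\ p\dn,\ q\dn,\ r\dn$ & none
\end{tabular}
\end{center}
The block is all zero before the first row. Each flip is improving by Definition~\ref{def:lock}; for the two flips $u\dn$, note that $B_{j-1}$ excludes $A_{j-1}$. Condition $A_j$ holds before the first row and $B_j$ holds after the fourth. Each pair therefore yields a round of level $j$, as required. Finally, omit the last flip $r\dn$ of block $m$.
\end{proof}

\subsection{Formulas}

A \emph{walk} for a formula in conjunctive normal form is a sequence of satisfying assignments in which consecutive assignments differ in exactly one variable. The formula is \emph{loose} if $\zero$ satisfies it and every variable is flipped by some walk that starts at $\zero$. It is \emph{$\gamma_0$-narrow} if its variables and clauses are given integer positions such that:
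\begin{enumerate}[label=(\roman*)]
\item each position has at most $\gamma_0$ variables and at most $\gamma_0$ clauses;
\item a clause at position $i$ contains only variables at positions $i$ and $i+1$.
\end{enumerate}

We use the following published result on $H$-word reconfiguration.

\begin{Fact}[\citealp{wrochna2018}]
There are a finite alphabet $\Sigma$ and a relation $R\subseteq\Sigma\times\Sigma$ with the following property. Call a word \emph{valid} if every pair of consecutive letters lies in $R$. Given two valid words $\sigma,\sigma'$ of the same length, it is \PSPACE-complete to decide whether $\sigma$ can be turned into $\sigma'$ by changing one letter at a time, with every intermediate word valid.
\end{Fact}

\begin{lemma}\label{lem:formula}
There is a constant $\gamma_0$ for which the following problem is \PSPACE-hard. The input is a loose, $\gamma_0$-narrow formula $\varphi$, each of whose clauses has two or three distinct variables, together with a satisfying assignment $t$. The question is whether there is a walk from $\zero$ to $t$.
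\end{lemma}

\begin{proof}
We transform an instance $(\sigma,\sigma')$ of the Fact in three steps.

\emph{Step 1: words to formulas.} For each position $i$ of the word and each letter $\lambda$, take a variable $e_{i,\lambda}$. At position $i$, take the clause $\bigvee_\lambda e_{i,\lambda}$. Unless $i$ is the last position, also take the clauses $\neg e_{i,\lambda}\vee\neg e_{i+1,\lambda'}$ for all $(\lambda,\lambda')\notin R$. A satisfying assignment is a choice of nonempty sets $\Sigma_i\subseteq\Sigma$ with $\Sigma_i\times\Sigma_{i+1}\subseteq R$. Valid words correspond to choices of singletons.

A change of one letter between valid words is simulated by adding the new letter and then removing the old one. Conversely, along a walk we can maintain a word with its $i$th letter in $\Sigma_i$, changing that letter only when it is removed from $\Sigma_i$. Every such word is valid. So $\sigma$ can be turned into $\sigma'$ if and only if their assignments are joined by a walk. After complementing some variables, we may assume that the assignment of $\sigma$ is $\zero$. Call the resulting formula $\psi_1$ and the target assignment $t^1$.

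\emph{Step 2: making the formula loose.} Replace each variable $e$ by the conjunction $e'\wedge e''$ of two new variables. A literal $\neg e$ becomes $\neg e'\vee\neg e''$. A literal $e$ splits its clause into two copies, one with $e'$ and one with $e''$. Call the result $\psi_2$, and let $t^2$ give both $e'$ and $e''$ the value that $t^1$ gives $e$.

An assignment satisfies $\psi_2$ if and only if its projection $e=e'\wedge e''$ satisfies $\psi_1$. A single flip changes the projection in at most one variable. Conversely, a flip of $e$ is simulated by flipping $e'$ and then $e''$. Hence $\psi_2$ has a walk from $\zero$ to $t^2$ if and only if $\psi_1$ has a walk from $\zero$ to $t^1$.

A single flip at $\zero$ does not change the projection, so $\psi_2$ is loose. Moreover, each clause of $\psi_1$ is satisfied by $\zero$ and so has a negative literal. Each clause of $\psi_2$ can therefore be written as $\ell_1\vee\dots\vee\ell_k$, on $k\geq2$ distinct variables, with both $\ell_1$ and $\ell_k$ true at $\zero$.

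\emph{Step 3: shortening the clauses.} For each such clause take new variables $g_1,\dots,g_{k-1}$, and replace the clause by
\begin{equation}\label{eq:chain}
\neg g_{i-1}\vee\ell_i\vee g_i\qquad(i=1,\dots,k).
\end{equation}
Here $g_0=1$ and $g_k=0$ are constants, and false constant literals are deleted. Each new clause has two or three distinct variables. Call the result $\varphi$.

Call $i$ a \emph{descent} if $g_{i-1}=1$ and $g_i=0$. The clauses \eqref{eq:chain} hold if and only if $\ell_i$ is true at every descent $i$. There is always a descent, so every walk for $\varphi$ restricts, after deleting repetitions, to a walk for $\psi_2$.

Say that the clause \emph{points to $i$} if $i$ is its only descent. At $\zero$ every clause points to $1$. If $\ell_i$ and $\ell_{i'}$ are both true and $i<i'$, the pointer can be moved from $i$ to $i'$ by raising $g_{i'-1},g_{i'-2},\dots,g_i$ in that order. Throughout this process the only descents are $i$ and $i'$. Reversing the process moves the pointer back.

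Now consider one step of a walk for $\psi_2$. Every clause has a literal that is true both before and after the step, because its variables are distinct. Move each pointer to such a literal, and then make the step. In this way every walk for $\psi_2$ from $\zero$ lifts to a walk for $\varphi$ from $\zero$. Let $t$ extend $t^2$ by letting each clause point to its first true literal. After a final movement of the pointers, we conclude that $\varphi$ has a walk from $\zero$ to $t$ if and only if $\psi_2$ has a walk from $\zero$ to $t^2$.

The formula $\varphi$ is loose. Each variable of $\psi_2$ is flipped by a lifted walk, and moving a pointer from $1$ to $k$ at $\zero$ flips all the new variables of that clause. Finally, let every new variable and clause inherit the position of the variable or clause it came from. Since $\Sigma$ is fixed, each position receives a bounded number of variables and clauses. So $\varphi$ is $\gamma_0$-narrow for a constant $\gamma_0$, and it is computable in polynomial time.
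\end{proof}

\begin{lemma}\label{lem:exact}
Let $\varphi$ be a loose formula on $y_1,\dots,y_\nu$ that has a walk from $\zero$ to $t$. Then it has a walk from $\zero$ to $t$ that flips each $y_i$ exactly $K_i=2^{2\nu+1}+t_i$ times.
\end{lemma}

\begin{proof}
If two assignments are joined by a walk, they are joined by one with fewer than $2^\nu$ steps. For each $i$, looseness therefore gives a walk from $\zero$ to $\zero$ that flips $y_i$ and has at most $2^{\nu+1}$ steps. Concatenate these $\nu$ walks, and append a shortest walk to $t$. The result flips every variable, and it has at most $(2\nu+1)2^\nu\leq2^{2\nu+1}$ steps.

The number of flips of $y_i$ is at most $K_i$ and is congruent to $t_i$, and hence to $K_i$, modulo $2$. Choose a step that flips $y_i$, and repeat it backward and forward until the count is $K_i$. This does not change the counts of the other variables.
\end{proof}

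\subsection{Proof of Theorem \ref{th:main}}

In the next two lemmas, $(\varphi,t)$ is an instance of the problem in Lemma~\ref{lem:formula}. The net $G(\varphi,t)$ and the outcome $\beta$ are those of Definition~\ref{def:net}.

\begin{lemma}\label{lem:sound}
If $\beta$ dominates $\zero$ in $G(\varphi,t)$, then $\varphi$ has a walk from $\zero$ to $t$.
\end{lemma}

\begin{proof}
Take an improving sequence from $\zero$ to $\beta$. By Lemma~\ref{lem:locklower}, it raises $z$ at least $2^m$ times. Since $z$ starts and ends at $0$, it flips at least $2^{m+1}=\kappa(z)$ times.

Deleting the flips of lock variables leaves an improving sequence of the upstream net, which is primed. By Lemma~\ref{lem:budget}, $F(z_M)=\kappa(z_M)$. Applying the equality case of that lemma to $z_M,z_{M-1},\dots,z_1$ in turn gives $F(h_k)=\kappa(h_k)$ for every $k$. Applying it to $h_k$ shows that every flip of a variable of $C_k$ is pivotal for $h_k$. By \eqref{eq:monitor}, no flip changes the truth value of $C_k$.

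Every clause is true at the start, so every clause is true throughout. By \eqref{eq:supply}, the successive values of $(y_1,\dots,y_\nu)$ form a walk from $\zero$ to $t$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ has a walk from $\zero$ to $t$, then $\beta$ dominates $\zero$ in $G(\varphi,t)$.
\end{lemma}

\begin{proof}
Take the walk given by Lemma~\ref{lem:exact}, and for each clock take the sequence given by Lemma~\ref{lem:clock}. The clocks are disjoint and have no parents outside themselves, so any interleaving of these sequences is improving. The output $y_i$ flips $K_i$ times both in its clock's sequence and in the walk. We can therefore interleave the sequences so that $y_1,\dots,y_\nu$ flip in the order of the walk. Then $\varphi$ is satisfied at all times.

Let $D$ be the set of monitors and adders, numbered after all clock variables. For the moment, give each monitor the parity rule. All members of $D$ are settled at $\zero$, and the only clock variables with children in $D$ are the outputs. After each flip of an output, insert the sequence given by Lemma~\ref{lem:propagate}, which settles $D$ again. Each $i\in D$ then flips
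\[
\sum_{\text{outputs }j}\kappa(j)\cdot\#\{\text{directed paths from }j\text{ to }i\}=\kappa(i)
\]
times. Since $\varphi$ is always satisfied, the true rule \eqref{eq:monitor} agrees with the parity rule at every outcome visited. The sequence is therefore improving in the actual upstream net.

Each upstream variable $i$ flips $\kappa(i)$ times, so it ends at $\beta_i$. In particular, $z$ flips $2^{m+1}$ times. Lemma~\ref{lem:lockupper} extends the sequence to one from $\zero$ to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A nondeterministic machine can guess an improving sequence one flip at a time, storing only the current outcome and a step counter. Since nondeterministic polynomial space equals PSPACE \citep{savitch1970}, the problem lies in PSPACE.

For hardness, map $(\varphi,t)$ to $(G(\varphi,t),\zero,\beta)$. Each clock and the lock have $O(\nu+\log M)$ variables, every variable has at most three parents, and all budgets have $O(\nu+\log M)$ binary digits. The map is therefore computable in polynomial time. Lemmas~\ref{lem:formula}, \ref{lem:sound} and~\ref{lem:complete} give PSPACE-hardness.

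It remains to bound the degree and the treewidth. Narrowness implies that each $y_i$ occurs in at most $2\gamma_0$ clauses, and every other variable has at most four children. So the degree is bounded.

List the clauses in order of position. To a clause $C_k$ at position $i$, assign the bag that contains $h_k$, $z_{k-1}$, $z_k$ and all formula variables at positions $i$ and $i+1$. These bags have size at most $2\gamma_0+3$. They form a path decomposition of the graph on the clock outputs, monitors and adders. Each clock has a path decomposition whose bags are $\{c_{k-1},c'_k,c_k\}$, with $s_k$ added when it exists. The lock together with $z$ has one whose bags are the unions of two consecutive blocks, where $\{z\}$ counts as block $0$. Each clock meets the rest of the graph only in its output, and the lock is attached only at $z$. Gluing graphs at single vertices does not raise the treewidth above the maximum over the pieces. Hence the treewidth is bounded by a constant.
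\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:incomparable}]
Membership in PSPACE follows from Theorem~\ref{th:main} and closure under complement. In $G(\varphi,t)$, every source equals its preferred value $1$ at $\beta$, and a source never leaves its preferred value. So $\zero$ does not dominate $\beta$. The two outcomes are therefore incomparable if and only if $\beta$ does not dominate $\zero$, and deciding this is PSPACE-hard.
\end{proof}

\subsection{Proof of Theorem \ref{th:length}}

\begin{proof}
Take the $2^{m+1}$-clock, which has $2m+3$ variables, and attach an $m$-lock to its output $z$. The net has $n=8m+3$ variables, each with at most three parents. Let $\beta$ give each clock variable $i$ the value $\kappa(i)\bmod2$, give $r_m$ the value $1$, and give all other lock variables the value $0$.

By Lemmas~\ref{lem:clock} and~\ref{lem:lockupper}, $\beta$ dominates $\zero$. By Lemma~\ref{lem:locklower}, every improving sequence from $\zero$ to $\beta$ raises $z$ at least $2^m$ times. Since $\beta_z=0$, it also lowers $z$ at least $2^m$ times. Its length is therefore at least $2^{m+1}=2^{(n+5)/8}$.
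\end{proof}

\end{document}
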